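# Attractors of thin channels are Sturm attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider scalar reaction–diffusion equations with Neumann conditions on thin channels. The boundary may oscillate arbitrarily, with no periodicity or regularity. We prove that the stable and unstable manifolds of hyperbolic equilibria always intersect transversally, once the thickness is below a threshold depending only on a Lipschitz bound for the nonlinearity and on one geometric constant. If all equilibria are hyperbolic, the global attractor is orbit equivalent to that of a scalar parabolic equation on an interval. It is then determined by the order of the equilibria at the two ends of the channel. No limit equation is assumed to exist or to be nondegenerate.

## 1. Introduction

We study

$$u_t-\Delta u+u=f(z,u)\quad\text{in }\Omega\subset\mathbb R^d,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega. \tag{1}$$

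A basic question about domains that shrink to a segment is whether the dynamics of (1) is one-dimensional.

### Previous results

The one-dimensional theory is remarkably complete. Consider a dissipative equation

$$v_t=v_{xx}+g(x,v,v_x),\qquad v_x(0)=v_x(1)=0,\qquad g\in C^2. \tag{2}$$

Henry [He] and Angenent [An] proved that stable and unstable manifolds of hyperbolic equilibria are automatically transversal. If all equilibria are hyperbolic, the global attractor is called a *Sturm attractor*. Comparing the orders of the equilibria at $x=0$ and $x=1$ defines its *Sturm permutation* [FuR]. Fiedler and Rocha proved that this permutation determines the connecting orbits [FR1], and that Sturm attractors with the same permutation are orbit equivalent [FR2]. An orbit equivalence is a homeomorphism that maps oriented orbits to oriented orbits.

This theory rests on the monotonicity of the number of zeros, which is lost for $d\ge2$. There transversality is generic [BP, BJR], but it can fail [Po].

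For thin domains the main results are the following.

- Hale and Raugel [HR1] treated planar domains with a fixed smooth profile. If the equilibria *of the limit equation* are hyperbolic, the flows on the attractors are equivalent for small thickness. They also proved convergence of solutions to equilibria [HR2].
- Under the same hyperbolicity hypothesis, Arrieta and Santamaría [AS] obtained the rate $\epsilon|\log\epsilon|$ for the distance of attractors in any dimension. Rates for domains with peaks are given in [TLP].
- Periodically oscillating boundaries were treated in [ACPS]. For locally periodic boundaries oscillating at two scales, Pereira [Pe] found the limit equation and proved upper semicontinuity of the attractors.

To my knowledge, all earlier results on transversality or equivalence of flows in thin domains perturb a limit equation with hyperbolic equilibria. Their thickness threshold therefore degenerates near every bifurcation of that equation. We prove the Henry–Angenent and Fiedler–Rocha theorems for the thin domain itself, with a uniform threshold.

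### Channels

Let $\Omega\subset\mathbb R^d$ be bounded and open, and let $\mu$ be normalized Lebesgue measure on $\Omega$. The Neumann Laplacian is defined by its quadratic form on $H^1(\Omega)$. Let $\xi:\Omega\to[0,1)$ be locally Lipschitz with $|\nabla\xi|\le1$. For an integer $m\ge2$ put

$$\varepsilon=1/m,\qquad I_i=[(i-1)\varepsilon,i\varepsilon),\qquad \Omega_i=\xi^{-1}(I_i).$$

Write $\bar u_i$ for the mean of $u$ on $\Omega_i$.

**Definition.** We call $\Omega$ an *$(\varepsilon,\Lambda)$-channel* if $\varepsilon/\Lambda\le\mu(\Omega_i)\le\Lambda\varepsilon$ for all $i$, and

$$\min_{s\in\mathbb R}\int_{\Omega_i\cup\Omega_{i+1}}|u-s|^2\,d\mu\le\Lambda\varepsilon^2\int_{\Omega_i\cup\Omega_{i+1}}|\nabla u|^2\,d\mu\qquad(u\in H^1(\Omega),\ i<m).$$

**Example.** Let $b_\pm:(0,1)\to[1/b,b]$ be *arbitrary* lower semicontinuous functions, which may depend on $\epsilon\le1/2$. Then

$$\Omega=\{(x,y):0<x<1,\ -\epsilon b_-(x)<y<\epsilon b_+(x)\} \tag{3}$$

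is a channel with $\xi=x$, $m=\lceil1/\epsilon\rceil$ and $\Lambda=\Lambda(b)$. Indeed, let $\tilde u(x)$ be the mean of $u(x,\cdot)$ on $(0,\epsilon/b)$. Apply the one-dimensional Poincaré inequality to $u-\tilde u$ on vertical segments, and to $\tilde u$ on $I_i\cup I_{i+1}$.

The class (3) contains the domains of [Pe], as well as quasiperiodic, random and fractal profiles. The definition also allows bent and perforated tubes in any dimension.

### Results

We assume that $f$ is bounded, measurable in $z$ and $C^1$ in $u$, with $|f_u|\le L$. As in [Pe], dissipative nonlinearities are reduced to this case by a cutoff outside the range of the attractor.

**Theorem 1.** *For all $\Lambda,L\ge1$ there is $\varepsilon_0=\varepsilon_0(\Lambda,L)>0$ such that the following holds for every $(\varepsilon,\Lambda)$-channel with $\varepsilon\le\varepsilon_0$ and every such $f$.*

**(a)** *Equation (1) has a finite-dimensional $C^1$ inertial manifold $\mathcal M$ containing its global attractor $\mathcal A$. Every solution converges to a single equilibrium.*

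**(b)** *The stable and unstable manifolds of any two hyperbolic equilibria intersect transversally in $\mathcal M$. Along an orbit connecting them, the adjoint linearized equation has no nonzero bounded solution. If all equilibria are hyperbolic, the flow is Morse–Smale.*

**(c)** *Suppose all equilibria are hyperbolic. Then their means on $\Omega_1$ are pairwise distinct, and so are their means on $\Omega_m$. Let $\pi$ be the permutation comparing these two orders. There is a smooth dissipative $g$ for which (2) has a Sturm attractor with permutation $\pi$, and this attractor is orbit equivalent to $\mathcal A$. The equivalence preserves both orders and the Morse indices.*

**(d)** *For almost every $s\in\mathbb R$, the nonlinearity $f+s\mathbf 1_{\Omega_m}$ has only hyperbolic equilibria.*

Together with [FR2], part (c) gives a classification.

**Corollary 2.** *Two problems as in Theorem 1(c) with the same permutation have orbit equivalent attractors, even if their channels, dimensions and nonlinearities differ.*

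In particular, the rules of [FR1] compute all Morse indices and all heteroclinic connections of (1) from the end means of its equilibria.

The equation in (c) is in general not the homogenized equation. When the homogenized equation is nondegenerate, it can be used instead. Proposition 4 shows that every sequence of channels with $\varepsilon\to0$ and fixed $\Lambda$ has a subsequence with a homogenized limit $(p,q)$.

**Theorem 3.** *Let $\Omega^n$ have limit $(p,q)$, and let $f=f(u)$. Suppose that the Neumann problem*

$$v_t-p^{-1}(qv_x)_x+v=f(v)$$

*has only hyperbolic equilibria, and let $\mathcal A_\infty$ be its attractor. For large $n$ there are orbit equivalences $\mathfrak h_n:\mathcal A_\infty\to\mathcal A_n$ with*

$$\sup_{v\in\mathcal A_\infty}\|\mathfrak h_n(v)-v\circ\xi\|_{L^2(\mu)}\to0 .$$

For the family in [Pe], Theorem 4.1 of that paper identifies $(p,q)$ up to a common constant factor. Theorem 3 thus turns its upper semicontinuity into continuity and orbit equivalence in the hyperbolic case. Theorem 1 applies in every case.

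The threshold $\varepsilon_0$ is obtained by compactness and is not explicit.

### Method

We replace the zero number by a splitting of the linearized flow into exponentially separated lines. For the heat equation on an interval with a bounded potential, these are the Floquet bundles of [CLM]. The use of such structures for transversality and for perturbation arguments goes back to Fusco–Oliva [FO] and Tereščák [Te]. Our limit coefficients are only measurable, so we construct the bundles by total positivity, following ideas of [GK, KM].

For (c), we show that the equilibria of (1) lie on a shooting curve. We then build a one-dimensional equation with *exactly the same shooting function*, and join the two equations by a homotopy without bifurcations.

Throughout, $C$ denotes constants independent of the index $n$, and $\asymp$ denotes comparability up to such constants.

## 2. Limits of channels

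Let $u^\sharp$ be the piecewise affine function on $[0,1]$ that equals $\bar u_i$ at the midpoint of $I_i$ and is constant on the two outer half-intervals. By the definition of a channel,

$$\|u-u^\sharp\circ\xi\|\le C\varepsilon\|\nabla u\|,\qquad \frac{|\bar u_{i+1}-\bar u_i|^2}{\varepsilon}\le C\int_{\Omega_i\cup\Omega_{i+1}}|\nabla u|^2d\mu. \tag{4}$$

Norms on $\Omega$ are those of $L^2(\mu)$. In particular, $u\mapsto u^\sharp$ is uniformly bounded into $H^1(0,1)$.

Consider $(\varepsilon_n,\Lambda)$-channels $\Omega^n$ with $\varepsilon_n\to0$. Write $r_n\rightharpoonup r$ if $\|r_n\|$ is bounded and $\int r_n\chi(\xi)\,d\mu\to\int_0^1r\chi\,dx$ for every continuous $\chi$. Every bounded sequence has a subsequence with such a limit $r\in L^2(0,1)$.

For measurable $p,q$ bounded between positive constants, let $\mathsf H=L^2(p\,dx)$. Let $\mathsf A=1-p^{-1}\partial_xq\partial_x$, with Neumann conditions. Its eigenvalues $1=\lambda_1<\lambda_2<\cdots$ are simple, and $\lambda_j\asymp j^2$. Its orthonormal eigenfunctions $\phi_j$ span a dense subspace of $H^1(0,1)$, and hence of $C[0,1]$.

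The next proposition is proved by the oscillating test function method of Murat and Tartar [Ta]; compare also [BFF].

**Proposition 4.** *Along a subsequence there are $p,q$ with $\Lambda^{-1}\le p\le\Lambda$, $C^{-1}\le q\le p$ and $\int p=1$ such that:*

1. *$1\rightharpoonup p$;*
2. *if $r_n\rightharpoonup pr$, then $((1-\Delta)^{-1}r_n)^\sharp\to\mathsf A^{-1}r$ uniformly;*
3. *for each $j$, the $j$-th min–max value of $1-\Delta$ is eventually an eigenvalue and tends to $\lambda_j$, and the orthonormal eigenfunctions can be chosen with $e_{n,j}^\sharp\to\phi_j$ uniformly.*

*Proof.* The volume bounds give (1) of the proposition. By (4) and the Lax–Milgram lemma, there is $h_n$, bounded in $H^1$, with $h_n^\sharp(0)=0$ and

$$\int\nabla h_n\cdot\nabla\varphi\,d\mu=\varphi^\sharp(1)-\varphi^\sharp(0)\qquad(\varphi\in H^1(\Omega^n)).$$

Pass to a subsequence with $h_n^\sharp\to h$ uniformly and weakly in $H^1$. Testing with $\chi(\xi)$ gives $\nabla h_n\cdot\nabla\xi\rightharpoonup1$. Testing with $\chi(\xi)h_n$, where $0\le\chi\in C_c^\infty(0,1)$, gives

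$$\int\chi(\xi)|\nabla h_n|^2d\mu\to\int\chi h'.$$

From (4) we obtain $\int\chi h'^2\le C\int\chi h'$. From Cauchy–Schwarz we obtain $(\int\chi)^2\le\int\chi p\int\chi h'$. Hence $1/p\le h'\le C$. Put $q=1/h'$.

Let $u_n=(1-\Delta)^{-1}r_n$. Along a subsequence, $u_n^\sharp\to u$ and $\nabla u_n\cdot\nabla\xi\rightharpoonup w$, and

$$\int w\chi'=\int p(r-u)\chi\qquad(\chi\in H^1(0,1)).$$

For $\chi\in C_c^\infty(0,1)$, test the equation of $u_n$ with $\chi(\xi)h_n$ and that of $h_n$ with $\chi(\xi)u_n$. Subtracting and passing to the limit gives

$$\int\chi'(hw-u)=\int p(r-u)\chi h=\int w(\chi h)'.$$

Thus $w=qu'$ and $u=\mathsf A^{-1}r$, which proves the second assertion.

By (4), the essential spectrum of $1-\Delta$ lies above $C^{-1}\varepsilon_n^{-2}$. Polynomials in $\xi$, used as test functions, bound each min–max value. Along a diagonal subsequence, the eigenpairs therefore converge to orthonormal eigenpairs $(\lambda_j',\phi_j')$ of $\mathsf A$, with $\lambda_j'\to\infty$.

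Suppose a unit eigenfunction $\phi$ of $\mathsf A$ were orthogonal to all $\phi_j'$. Then for every $j$,

$$0<\langle\mathsf A^{-1}\phi,\phi\rangle=\lim\langle(1-\Delta)^{-1}\phi(\xi),\phi(\xi)\rangle\le1/\lambda_j',$$

which is impossible. This proves the third assertion. ∎

## 3. Almost one-dimensional linear equations

In Sections 3–6 we fix $p,q$ as above, take $\phi_1=1$, and fix $K\ge1$. We need a convex class of equations that contains both channel equations and one-dimensional equations.

Suppose that we have the following data for each $n$.

- A Hilbert space $H_n=X_n\oplus Y_n$, where $X_n=\operatorname{span}(\phi_1,\dots,\phi_{M_n})\subset\mathsf H$ and $M_n\to\infty$. Let $P_n:\mathsf H\to X_n$ be the orthogonal projection.
- A self-adjoint operator $A_n=\mathsf A|_{X_n}\oplus A_n'$ with $A_n'\ge\lambda_{M_n}$. Its form domain is $V_n$, with $\|v\|_V=\|A_n^{1/2}v\|$.
- A number $\eta_n>0$, with $\eta_n\to0$. Put $|v|^2=\|v\|^2+\eta_n\|v\|_V^2$.

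We call a sequence of sets $\mathcal B_n$ of linear maps $V_n\to H_n$ *admissible* if

$$\|Bv\|\le K|v|\qquad(B\in\mathcal B_n,\ v\in V_n), \tag{B1}$$

$$\sup_{B\in\mathcal B_n}\big|\langle B\phi_i,\phi_j\rangle-\langle B\phi_1,P_n(\phi_i\phi_j)\rangle\big|\to0\quad\text{for each }i,j. \tag{B2}$$

Condition (B2) says that $B$ is asymptotically a multiplication operator. Both conditions survive adjoining $0$ and taking the strongly closed convex hull. We always do this, and we often omit the index $n$.

One example is $H_n=\mathsf H$ and $A_n=\mathsf A$, with $\mathcal B_n$ the multiplications by functions bounded by $K$.

For $v_n\in H_n$ and $v\in\mathsf H$, write $v_n\to v$ if $\|v_n-P_nv\|\to0$. If $v\perp\phi_1,\dots,\phi_k$ and $k<M_n$, then

$$|v|^2\le(\lambda_k^{-1}+\eta_n)\|v\|_V^2. \tag{5}$$

Hence a sequence bounded in $V_n$ has a convergent subsequence, with limit in $H^1(0,1)$.

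Since $\lambda_j\asymp j^2$, we can fix $N$ and $\gamma$ with $\lambda_N+5K\le\gamma\le\lambda_{N+1}-5K$. For large $n$,

$$|\lambda-\gamma|\ge4K(1+\eta_n\lambda)\quad\text{on the spectrum of }A_n. \tag{6}$$

Let $\Pi$ be the orthogonal projection onto $\operatorname{span}(\phi_1,\dots,\phi_N)=\mathbb R^N$, and let $Q=1-\Pi$. Consider

$$\dot v+Av=B(t)v,\qquad B(t)\in\mathcal B_n\text{ strongly measurable}. \tag{7}$$

Let $\mathcal X$ be the space of $V$-valued functions with $\int_{-\infty}^0e^{2\gamma t}|v|^2dt<\infty$. Call a solution on $\mathbb R$ *slow* if its restriction to $t\le0$ lies in $\mathcal X$. The next lemma is the usual spectral gap argument; see [Ze].

**Lemma 5.** *For large $n$ and every $t$, the map $v\mapsto\Pi v(t)$ is an isomorphism from the slow solutions onto $\mathbb R^N$. Slow solutions satisfy*

$$\|v(t)\|_V\le C\|\Pi v(t)\|,\qquad \|v(t)\|\le Ce^{C|t-s|}\|v(s)\|. \tag{8}$$

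*The cone $\mathcal C=\{\|Qv\|\le\frac12\|\Pi v\|\}$ is forward invariant. A solution on $\mathbb R$ is slow if and only if it always lies in $\mathcal C$.*

*Proof.* For $t\le0$ put

$$\mathcal Tr(t)=\int_{-\infty}^te^{-A(t-s)}Qr(s)\,ds-\int_t^0e^{-A(t-s)}\Pi r(s)\,ds.$$

Let $\|r\|_\gamma^2=\int_{-\infty}^0e^{2\gamma t}\|r\|^2dt$. The spectral theorem, Young's inequality and (6) give

$$\|\mathcal Tr\|_{\mathcal X}\le(4K)^{-1}\|r\|_\gamma,\qquad \|\mathcal Tr(0)\|_V\le C\|r\|_\gamma. \tag{9}$$

Slow solutions with $\Pi v(0)=\zeta$ correspond to fixed points of the contraction $v\mapsto e^{-At}\zeta+\mathcal TBv$. This gives the isomorphism and the first bound in (8). The second follows from $\|\Pi\dot v\|\le C\|\Pi v\|$.

For $0<\kappa\le1$ let $\Theta_\kappa=e^{2\gamma t}(\kappa^2\|\Pi v\|^2-\|Qv\|^2)$. By (6) and (B1), every solution satisfies

$$\tfrac12\dot\Theta_\kappa\ge(4\kappa^2-1)Ke^{2\gamma t}|v|^2. \tag{10}$$

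Thus $\Theta_{1/2}$ is nondecreasing. For a slow solution it tends to zero along a sequence $t\to-\infty$, so it is nonnegative. Conversely, if $v$ stays in $\mathcal C$, then $\Theta_1\ge0$, and integrating (10) shows that $v$ is slow. ∎

The limits of (7) are the one-dimensional equations

$$\dot v+\mathsf Av=c(t,x)v,\qquad |c|\le K. \tag{11}$$

**Lemma 6.** *Let $B_n(t)\in\mathcal B_n$. Along a subsequence there is $c$, with $|c|\le K$, with the following properties.*

1. *If $v_n$ are slow solutions with $\Pi v_n(0)\to\zeta$, and $t_n\to t$, then $v_n(t_n)\to v(t)$. Here $v$ is the slow solution of (11) with $\Pi v(0)=\zeta$.*
2. *If $B_n$ is independent of $t$, so is $c$. In that case, if $w_n\to w$ and $\|w_n\|_V\le C$, then $\langle B_nw_n,\phi_j\rangle\to\langle cw,\phi_j\rangle$ for each $j$.*

*Proof.* Let $c$ be a weak\* limit in $L^\infty(\mathbb R;\mathsf H)$ of the $X_n$-components of $B_n(t)\phi_1$. By (B2), $\langle B_n\phi_i,\phi_j\rangle\to\int pc\phi_i\phi_j$ weak\* in $L^\infty(\mathbb R)$. By (B1), for almost every $t$,

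$$\Big|\int pc\varphi\tilde\varphi\Big|\le K\|\varphi\|\|\tilde\varphi\|$$

for $\varphi,\tilde\varphi$ in the span of the $\phi_j$, and hence in $C[0,1]$. So $|c|\le K$. The second assertion follows from (5).

By (8), the functions $\langle v_n,\phi_j\rangle$ are locally uniformly Lipschitz. By (5), we can pass to the limit in their differential equations. Any limit solves (11) and lies in $\mathcal C$, so it is the stated slow solution. ∎

## 4. Floquet bundles

For $s_0>0$ put $\ell v=\int_0^{s_0}pv\,dx$ on $\mathsf H$, and $\ell v=\langle v,P_n\mathbf 1_{(0,s_0)}\rangle$ on $H_n$.

**Proposition 7.** *For every sufficiently small $s_0$ there are $C,\delta>0$ such that, for every $c$ in (11), the slow solutions have a basis $v_1,\dots,v_N$ with*

$$\frac{\|v_j(t)\|}{\|v_j(s)\|}\le Ce^{-\delta(t-s)}\frac{\|v_i(t)\|}{\|v_i(s)\|}\qquad(i<j,\ s\le t), \tag{12}$$

$$|\ell v_i(t)|\ge C^{-1}\|v_i(t)\|\qquad(t\in\mathbb R). \tag{13}$$

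*Proof.* Fix $k\le N$. Identify $\wedge^k\mathsf H$ with the weighted $L^2$ space on $\Delta_k=\{0<x_1<\dots<x_k<1\}$, through $w_1\wedge\dots\wedge w_k=\det(w_i(x_j))$. Put

$$\rho_k(x)=\prod_{i<j}(\cos\pi x_i-\cos\pi x_j)>0.$$

Let $S(t,s)$ be the evolution operator of (11).

*Step 1. There is $T>0$ such that, uniformly in $c$ and $s$,*

$$\wedge^kS(s+T,s)\,Y\asymp\langle Y,\rho_k\rangle\rho_k\quad\text{pointwise, for all }Y\ge0. \tag{14}$$

For $\lambda\ge0$, the kernel of $(\mathsf A+\lambda)^{-1}$ is $\alpha(\min(x,y))\beta(\max(x,y))$. Here $\alpha,\beta$ are positive and continuous, and $(\alpha/\beta)'=1/(q\beta^2)$. Put $l_i=\min(x_i,y_i)$ and $r_i=\max(x_i,y_i)$. By the Gantmacher–Krein formula for minors of such kernels [GK, Ch. II, §3], the $k$-th exterior power has kernel

$$\alpha(l_1)\beta(r_k)\prod_{i<k}\big[\alpha(l_{i+1})\beta(r_i)-\alpha(r_i)\beta(l_{i+1})\big]_+ .$$

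This kernel is nonnegative. Writing the semigroup as a limit of powers of resolvents, we see that $\wedge^ke^{-t\mathsf A}$ preserves positivity.

For $\lambda=0$ the kernel is comparable to $\prod_{i<k}(l_{i+1}-r_i)_+$, which does not involve $p$ or $q$. So for each integer $\nu\ge1$, the kernel of $\wedge^k\mathsf A^{-\nu}$ is comparable to the same kernel for $p=q=1$.

For a set $\mathbf j$ of $k$ indices, let $\phi_{\mathbf j}$ be the exterior product of the corresponding eigenfunctions, and let $\lambda^{\mathbf j}=\prod_{j\in\mathbf j}\lambda_j$. Put $\mathbf j_0=\{1,\dots,k\}$.

If $p=q=1$, the eigenfunctions are multiples of Chebyshev polynomials in $\cos\pi x$. Then $\phi_{\mathbf j}/\rho_k$ is, up to sign, a determinant of their divided differences. It is a nonzero constant for $\mathbf j=\mathbf j_0$. In general it is bounded by $C(\lambda^{\mathbf j})^k$, by Markov's inequality. For large $\nu$, the term $\mathbf j_0$ therefore dominates the series $\sum(\lambda^{\mathbf j})^{-\nu}\phi_{\mathbf j}\otimes\phi_{\mathbf j}$ pointwise.

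Hence the kernel of $\wedge^k\mathsf A^{-\nu}$ is comparable to $\rho_k\otimes\rho_k$ for $p=q=1$, and so also for the given $p,q$. It follows that $|\phi_{\mathbf j}|\le C(\lambda^{\mathbf j})^\nu\rho_k$. The top eigenfunction of a positive kernel has one sign, so $\Phi^0:=\pm\phi_{\mathbf j_0}\asymp\rho_k$.

For large $T$, the term $\mathbf j_0$ now dominates the eigenfunction expansion of the kernel of $\wedge^ke^{-T\mathsf A}$. This proves (14) for $c=0$.

For general $c$, the generator of $\wedge^kS$ differs from that of $\wedge^ke^{-t\mathsf A}$ by the potential $\sum_ic(t,x_i)$. The Duhamel series gives, on nonnegative functions,

$$e^{-kKt}\wedge^ke^{-t\mathsf A}\le\wedge^kS(s+t,s)\le e^{kKt}\wedge^ke^{-t\mathsf A}.$$

This proves (14).

*Step 2. Positive solutions.* Let $\Phi>0$ and $Y$ evolve under $\wedge^kS$, with $a\Phi\le Y\le b\Phi$ at time $s$. Apply (14) to $Y-a\Phi$, to $b\Phi-Y$ and to $\Phi$. At time $s+T$, the oscillation of $Y/\Phi$ is then at most $(1-C^{-1})(b-a)$. Iterating,

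$$\operatorname{osc}\big(Y(t)/\Phi(t)\big)\le C(b-a)e^{-\delta(t-s)}. \tag{15}$$

By (14) and (15), the normalized vectors $\wedge^kS(t,s)\Phi^0$ are Cauchy as $s\to-\infty$. Their limit $\Phi_k(t)$ is a unit vector comparable to $\rho_k$. The evolution maps $\Phi_k(s)$ to a positive multiple of $\Phi_k(t)$.

As a limit of decomposable vectors, $\Phi_k(t)$ represents a $k$-plane, namely

$$E_k(t)=\lim_{s\to-\infty}S(t,s)\operatorname{span}(\phi_1,\dots,\phi_k).$$

These planes are nested, and $E_N(t)\subset\mathcal C$ by forward invariance. So $E_N(t)$ consists of the values of the slow solutions.

The adjoint equation is of the form (11) after time reversal. It gives unit vectors $\Psi_k(t)\asymp\rho_k$ and planes $E_k^*(t)$. The spaces $G_k(t)=E_k^*(t)^\perp$ are forward invariant.

The number $\langle\Phi_k,\Psi_k\rangle\ge C^{-1}$ is the product of the cosines of the principal angles between $E_k$ and $E_k^*$. Hence $\mathsf H=E_k\oplus G_k$, and the angle between these summands is bounded below.

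*Step 3. Separation.* Write $S=S(t,s)$, and let $Y\perp\Psi_k(s)$ with $\|Y\|\le1$. At time $s+T$, the evolution of $Y$ is pointwise bounded by $C$ times that of $\Phi_k(s)$. It remains orthogonal to the positive function $\Psi_k$, so the ratio of the two evolutions is bounded in modulus by its oscillation. Thus (15) gives

$$\|\wedge^kS\,Y\|\le Ce^{-\delta(t-s)}\|\wedge^kS\,\Phi_k(s)\|. \tag{16}$$

For $t-s\le T$ this follows directly from (14) and the boundedness of $S$.

Take unit vectors $e\in E_k(s)$ and $w\in G_k(s)$. Write $\Phi_k(s)=e\wedge\Phi'$, with $\Phi'$ a unit decomposable vector in $\wedge^{k-1}E_k(s)$, and take $Y=w\wedge\Phi'$. By the angle bound,

$$\|\wedge^kS\,Y\|\ge C^{-1}\|Sw\|\,\|\wedge^{k-1}S\,\Phi'\|,\qquad \|\wedge^kS\,\Phi_k(s)\|\le\|Se\|\,\|\wedge^{k-1}S\,\Phi'\|.$$

So (16) gives $\|Sw\|\le Ce^{-\delta(t-s)}\|Se\|$.

Put $\mathcal L_k=E_k\cap G_{k-1}$, where $G_0=\mathsf H$. These are invariant lines, and $E_k=E_{k-1}\oplus\mathcal L_k$. Solutions $v_k$ spanning them satisfy (12).

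*Step 4. The left end.* For $k=1$, (13) follows from $\Phi_1\asymp1$. For $k\ge2$, extend $\Phi_k$ antisymmetrically and set

$$w(x)=\int_{\Delta_{k-1}}\Phi_k(x,y)\Psi_{k-1}(y)\prod_ip(y_i)\,dy.$$

Expanding the determinant shows that $w\in E_k$. For $e^*\in E_{k-1}^*$ we have $\langle w,e^*\rangle=\langle\Phi_k,e^*\wedge\Psi_{k-1}\rangle=0$. So $w\in\mathcal L_k$, and $|w|\le C$.

Where $y_1>x$, the integrand is at least $C^{-1}\rho_k(x,y)\rho_{k-1}(y)$. The remaining region has measure $O(x)$. Hence $w(x)\ge C^{-1}$ for small $x$, uniformly in $c$ and $t$. This proves (13). ∎

We fix $s_0$ as in Proposition 7. We also take it so small that the following holds:

> (∗) If $|c(x)|\le K$, a nonzero solution of $pw-(qw')'=pcw$ with $(qw')(0)=0$ has no zero in $[0,s_0]$.

**Proposition 8.** *Let $\mathcal B_n$ be admissible. For large $n$, the slow solutions of every equation (7) have a basis satisfying (12) and (13), with new constants.*

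*Proof.* We use the standard persistence of dominated splittings [BDV, Appendix B.1]. Consider a continuous invertible linear cocycle over a homeomorphism of a compact metric space. Suppose that over an invariant set it splits into invariant lines satisfying (12) at integer times, with uniform constants. Then this splitting extends to a continuous dominated splitting over the maximal invariant set in a neighbourhood of the closure.

To an equation (7) or (11), assign the sequence of matrices $\Pi v(j)\mapsto\Pi v(j+1)$, $j\in\mathbb Z$, where $v$ ranges over the slow solutions. By (8), all these matrices lie in a fixed compact set $\mathcal K\subset GL_N$. We use the natural cocycle over the shift on $\mathcal K^{\mathbb Z}$.

Let $\Sigma_n$ and $\Sigma_\infty$ be the shift-invariant sets arising from (7) and (11). By Lemma 6, any sequence of points of $\Sigma_n$, with $n\to\infty$, has a subsequence converging to a point of $\Sigma_\infty$. Proposition 7 and persistence give (12) at integer times for large $n$. By (8), it holds at all times.

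Suppose (13) failed along a sequence $n\to\infty$, with the ratios tending to zero. After integer translations, the offending times lie in $[0,1]$. By Lemma 6 and continuity of the splitting, the normalized solutions converge along a subsequence to a solution in one of the lines of Proposition 7. At some time $\ell$ vanishes on this solution, a contradiction. ∎

## 5. Automatic transversality

We say that $F:V_n\to H_n$ is *of class $\mathcal B_n$* if:

- $F$ is Gateaux differentiable and $DF(u)\in\mathcal B_n$;
- $u\mapsto DF(u)v$ is continuous for each $v$;
- $\|F(u)\|\le C_F+\frac14\|u\|$ for some constant $C_F$.

A family $F_\tau$, $0\le\tau\le1$, is *continuous* if $F_\tau(u)$ and $DF_\tau(u)v$ are continuous in $(\tau,u)$ and $C_F$ is independent of $\tau$. By convexity of $\mathcal B_n$, the difference of two solutions of

$$\dot u+Au=F(u) \tag{17}$$

solves an equation (7). We do not assume that (17) has a gradient structure.

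**Proposition 9.** *Let $\mathcal B_n$ be admissible. For large $n$, the following holds for all $F$ of class $\mathcal B_n$.*

1. *Equation (17) has a $C^1$ inertial manifold $\mathcal M$ of dimension $N$. Every solution converges to an equilibrium as $t\to\infty$. Bounded complete solutions also converge as $t\to-\infty$.*
2. *An equilibrium $e$ is hyperbolic if and only if $\ker(A-DF(e))=0$. Stable and unstable manifolds of hyperbolic equilibria are transversal in $\mathcal M$.*
3. *If all equilibria are hyperbolic, the flow is Morse–Smale. If this holds along a continuous family $F_\tau$, the attractors of $F_0$ and $F_1$ are orbit equivalent, by an equivalence that follows the continuation of the equilibria.*

*Proof.* *The manifold.* Let $u_\zeta\in\mathcal X$ solve $u=e^{-At}\zeta+\mathcal TF(u)$, and put $\sigma(\zeta)=u_\zeta(0)$. By (9), $u_\zeta$ is Lipschitz in $\zeta$ and continuous in $\tau$.

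Its difference quotients solve the linear fixed point equation of Lemma 5, with $B$ an average of $DF$. By dominated convergence, these operators converge strongly on $\mathcal X$. So the directional derivatives of $u_\zeta$ exist and are the slow solutions for $B(t)=DF(u_\zeta(t))$. The same argument shows that they are continuous in $(\tau,\zeta)$.

By (9), $\sigma:\mathbb R^N\to V$ is $C^1$. The manifold $\mathcal M=\sigma(\mathbb R^N)$ is invariant, and its flow is generated by

$$Z(\zeta)=-A\zeta+\Pi F(\sigma(\zeta)).$$

The field $Z$ is $C^1$ and depends continuously on $\tau$ in $C^1_{\rm loc}$. The solutions of its variational equation are the projections of the slow solutions.

By Lemma 5, $Q\sigma$ is $\frac12$-Lipschitz. Hence $\langle Z(\zeta),\zeta\rangle<0$ outside a ball, uniformly in $\tau$.

Let $u$ be any solution. Let $u^T$ be the solution in $\mathcal M$ with $\Pi u^T(T)=\Pi u(T)$, and put $v=u-u^T$. By (10) with $\kappa=1$, we have $\|\Pi v\|\le\|Qv\|$ on $[0,T]$. Hence $\|Qv(0)\|\le2\|u(0)-\sigma(\Pi u(0))\|$. Now (10) with $\kappa=\frac12$ gives

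$$\|v(t)\|\le Ce^{-\gamma t}\|u(0)-\sigma(\Pi u(0))\|\qquad(0\le t\le T).$$

Letting $T\to\infty$ along a subsequence, we find a solution in $\mathcal M$ that tracks $u$ exponentially. So $\mathcal M$ is an inertial manifold, and the attractor of (17) is the image under $\sigma$ of the attractor of $Z$.

*Convergence.* Let $u$ be a nonconstant solution in $\mathcal M$. Then $\dot u$ is a nonzero slow solution of the linearized equation. In the basis of Proposition 8,

$$\dot u=\sum_{k=i}^{j}a_kv_k,\qquad a_i\ne0,\quad a_j\ne0,\quad i\le j. \tag{18}$$

By (12), the first term dominates as $t\to\infty$ and the last as $t\to-\infty$. By (13), $|\ell\dot u|\ge C^{-1}\|\dot u\|$ for large $|t|$. So $\ell u$ is eventually monotone, and every bounded half-orbit has finite length. It therefore converges to an equilibrium.

*Hyperbolicity.* At an equilibrium, (12) shows that the eigenvalues of $DZ$ have $N$ distinct real parts. They are therefore real. Zero is an eigenvalue exactly when there is a nonzero constant slow solution, that is, when $\ker(A-DF(e))\ne0$.

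*Transversality.* Let $u$ connect hyperbolic equilibria. The tangent spaces of the stable and unstable manifolds at $u(0)$ consist of the values of the slow solutions that tend to zero at $+\infty$ and $-\infty$, respectively.

The solution $\dot u$ tends to zero at both ends. By (18) and (12), every $v_k$ with $k\ge i$ tends to zero at $+\infty$, and every $v_k$ with $k\le j$ tends to zero at $-\infty$. Since $i\le j$, the two tangent spaces together span the tangent space of $\mathcal M$.

*Structural stability.* Suppose all equilibria are hyperbolic. By transversality, the Morse index drops along every connecting orbit, so there are no cycles. All limit sets are equilibria. Hence the nonwandering set consists of the finitely many equilibria.

Interpolate between $Z$ and $-\zeta$ outside a large ball. This gives a Morse–Smale field on $S^N=\mathbb R^N\cup\{\infty\}$ with a source at $\infty$, and the attractor is $S^N\setminus W^u(\infty)$.

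A $C^1$ Morse–Smale field is orbit equivalent to every $C^1$-close field, by a homeomorphism close to the identity [PS, Ro]. Compactness of $[0,1]$ finishes the proof. ∎

## 6. The shooting curve

Let $\psi_n\in V_n'$ be uniformly bounded, with $\psi_n(\phi_j)\to\phi_j(1)$ for each $j$. One should think of $\psi_n$ as a source at the right end.

**Lemma 10.** *Let $\mathcal B_n$ be admissible and $n$ large. For every $F$ of class $\mathcal B_n$ and every $a\in\mathbb R$, the problem*

$$AU-F(U)=\theta\psi,\qquad \ell U=a$$

*has a unique solution $(U(a),\theta(a))\in V\times\mathbb R$. It is $C^1$ in $a$, and $\|U'\|_V+|\theta'|\le C$. The equilibria are the points $U(a)$ with $\theta(a)=0$. Such an equilibrium is hyperbolic if and only if $\theta'(a)\ne0$.*

*Proof.* We claim that for large $n$ and all $B\in\mathcal B_n$,

$$\|v\|_V+|\vartheta|\le C\big(\|(A-B)v-\vartheta\psi\|_{V'}+|\ell v|\big). \tag{19}$$

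Otherwise there is a sequence for which the left side equals $1$ and the bracket tends to $0$. By Lemma 6, along a subsequence $v_n\to w$ and $\vartheta_n\to\vartheta$, where

$$pw-(qw')'=pcw,\qquad (qw')(0)=0,\qquad (qw')(1)=\vartheta, \tag{20}$$

and $\ell w=0$. By (∗), $w=0$ and $\vartheta=0$. Then $|v_n|\to0$, so $\|B_nv_n\|\to0$. Hence $\|v_n\|_V=\|Av_n\|_{V'}\to0$, a contradiction.

Consider the maps

$$\mathcal N_s(u,\vartheta)=(Au-sF(u)-\vartheta\psi,\ \ell u),\qquad 0\le s\le1.$$

By (19) and convexity, they are injective, with uniformly Lipschitz inverses on their ranges. The map $\mathcal N_0$ is linear and Fredholm of index zero, so it is onto. The contraction principle propagates surjectivity to $s=1$ in steps of fixed size.

The difference quotients of $(U,\theta)$ solve $(A-B)v=\vartheta\psi$, $\ell v=1$, where $B$ is an average of $DF$. Strong continuity of $DF$ and (19) give the $C^1$ dependence.

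By (19), the solutions $(v,\vartheta)$ of $(A-DF(U))v=\vartheta\psi$ are the multiples of $(U',\theta')$. This gives the last assertion. ∎

## 7. Proof of Theorem 1

If the theorem is false, there is a sequence of counterexamples $(\Omega^n,f_n)$ with $\Lambda,L$ fixed and $\varepsilon_n\to0$. Pass to a subsequence as in Proposition 4, and put $K=2\Lambda^2L+1$. We show that all the conclusions hold for large $n$.

### 7.1. A common phase space, and parts (a), (b), (d)

Choose smooth $p_n,q_n$ with the same constant bounds as $p,q$, converging to them almost everywhere. Put

$$A_n^1=1-\Delta\ \text{ on }L^2(\Omega^n,\mu),\qquad A_n^0=1-p_n^{-1}\partial_xq_n\partial_x\ \text{ on }L^2(p_n\,dx).$$

We record an elementary fact. Suppose that

$$p_nw_n-(q_nw_n')'=r_n,\qquad w_n'(0)=0,\qquad (q_nw_n')(1)=\vartheta_n, \tag{21}$$

where $r_n$ converges weakly in $L^2$ and $\vartheta_n$ converges. Then $w_n$ and $q_nw_n'$ are bounded in $H^1$. They therefore converge uniformly to $w$ and $qw'$, where $w$ solves the limit problem. As in Proposition 4, it follows that the eigenpairs of $A_n^0$ converge to those of $\mathsf A$.

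For $i=0,1$, let $Y_n^i$ be the orthogonal complement of the first $M_n$ eigenfunctions of $A_n^i$. Set

$$H_n=X_n\oplus Y_n^0\oplus Y_n^1,\qquad A_n=\mathsf A|_{X_n}\oplus A_n^0|_{Y_n^0}\oplus A_n^1|_{Y_n^1}.$$

Let $J_i$ be the isometry into $H_n$ that is the identity on $Y_n^i$ and sends the $j$-th eigenfunction of $A_n^i$ to $\phi_j$, for $j\le M_n$. Let $D_i$ vanish on $Y_n^0\oplus Y_n^1$ and satisfy $D_i\phi_j=(\lambda_j-\lambda_j(A_n^i))\phi_j$.

If $M_n\to\infty$ slowly enough, then $\|D_i\|\to0$ and we are in the setting of Section 3. Moreover,

$$J_1(\chi\circ\xi)\to\chi,\qquad J_0\chi\to\chi\qquad(\chi\in C[0,1]), \tag{22}$$

since this holds for each $\phi_j$ and extends by density.

Define

$$F_1(u)=J_1f_n(\cdot,J_1^*u)+D_1u.$$

Equation (17) with $F=F_1$ is the product of (1) and a linear equation on $Y_n^0$ that decays faster than $e^{-\gamma t}$. So it has the same inertial manifold and attractor as (1).

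By (22), the operators $J_icJ_i^*$, where $c$ is multiplication by any function bounded by $K$, satisfy (B2). Hence the derivatives of $F_1$ generate an admissible class. Proposition 9 now gives (a) and (b), apart from the statement about the adjoint equation.

For that statement, let $w$ be a bounded adjoint solution along a connecting orbit. Since $DF_1$ is symmetric, $w(-t)$ is a slow solution of an equation (7). So $w(0)\in\mathcal C$.

For every slow solution $v$, the product $\langle v,w\rangle$ is constant. It vanishes, because by transversality $v$ is a sum of solutions each tending to zero at one end. Choosing $\Pi v(0)=\Pi w(0)$ gives $0\ge\frac34\|\Pi w(0)\|^2$. Thus $w=0$.

For (d), apply Lemma 10 with $\psi(u)$ equal to the mean of $J_1^*u$ on $\Omega_m$. Adding $s\mathbf 1_{\Omega_m}$ to $f_n$ replaces $\theta$ by $\theta-s\mu(\Omega_m)$. The critical values of a $C^1$ function on $\mathbb R$ form a null set, which proves (d).

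### 7.2. A one-dimensional copy of the shooting curve

Assume now that all equilibria of (1) are hyperbolic. Take $\psi(u)=(J_0^*u)(1)$. Let $(U_1(a),\theta(a))$ be the shooting curve of $F_1$, and put $u(\cdot\,;a)=J_1^*U_1(a)$. All zeros of $\theta$ are simple.

Choose smooth $\chi_i\ge0$, supported in the interior of $I_i$, with $\int p_n\chi_i=1$ and $\chi_i\le2\Lambda/\varepsilon_n$. Let $W(x;a)$ solve

$$W-p_n^{-1}(q_nW_x)_x=\sum_i\chi_i(x)\int_{\Omega_i}f_n(z,u(z;a))\,d\mu, \tag{23}$$

with $W_x(0)=0$ and $(q_nW_x)(1)=\theta(a)$. This function is a finite combination of smooth functions of $x$, with coefficients that are $C^1$ in $a$. Put $U_0(a)=J_0W(\cdot\,;a)$.

Write $[U]=(U(a)-U(b))/(a-b)$ for difference quotients.

**Lemma 11.** *The following hold uniformly in $a\ne b$ as $n\to\infty$, and hence also for derivatives in $a$:*

$$\|[U_1]-[U_0]\|\to0,\qquad \|[U_0]\|_V+\|[U_1]\|_V\le C, \tag{24}$$

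$$\max_i\ \sup_{x\in\bar I_i}\ \frac1{\mu(\Omega_i)}\int_{\Omega_i}\big|[u](z)-[W](x)\big|\,d\mu\to0, \tag{25}$$

$$C^{-1}\le|[W](x)|+|[W_x](x)|\le C\qquad(0\le x\le1). \tag{26}$$

*Proof.* It suffices to take arbitrary $a_n\ne b_n$ and prove the claims along a subsequence. By Lemma 10, $[U_1]$ is bounded in $V_n$. We may assume that $[U_1]\to w$ and $[\theta]\to\vartheta$. Then $\ell w=1$. By (22) and (4), $\|[u]-w\circ\xi\|\to0$, and $[u]^\sharp\to w$ uniformly.

Write $[f_n(\cdot,u)]=c_n[u]$, where $|c_n|\le L$. We may assume $c_n\rightharpoonup pc$. Then $c_n[u]\rightharpoonup pcw$. Testing the equation of $[U_1]$ with each $\phi_j$ shows that $w$ solves (20).

The function $[W]$ solves (21) with

$$r_n=p_n\sum_i\chi_i\int_{\Omega_i}c_n[u]\,d\mu,\qquad \vartheta_n=[\theta].$$

The functions $r_n$ are bounded in $L^2$, and $\int_{I_i}r_n=\int_{\Omega_i}c_n[u]\,d\mu$. Hence $r_n$ converges weakly to $pcw$. Therefore $[W]\to w$ and $q_n[W_x]\to qw'$ uniformly. This gives (24).

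It also gives (26), since $w$ is a nonzero solution of a linear ordinary differential equation, so that $(w,qw')$ never vanishes. Finally, by (4), the mean of $|[u]-[u]^\sharp\circ\xi|$ on any cell is at most $C\varepsilon_n^{1/2}$. This gives (25). ∎

### 7.3. A local nonlinearity

Define the $C^1$ function

$$\Gamma(x,y,a)=\sum_i\chi_i(x)\int_{\Omega_i}f_n\big(z,\ y-W(x;a)+u(z;a)\big)\,d\mu.$$

At $y=W(x;a)$ it equals the right side of (23). By the choice of $\chi_i$ and by (25),

$$|\Gamma|\le2\Lambda^2\sup|f_n|,\qquad |\Gamma_y|\le2\Lambda^2L,\qquad \sup|\Gamma_a|\to0. \tag{27}$$

We now recover the parameter $a$ from the local data $(x,W,W_x)$. Let $a_*=a_*(n)$ be a large number, to be fixed below. We claim that there is a $C^1$ function $\mathsf a(x,y,r)$ with

$$\mathsf a\big(x,W(x;a),W_x(x;a)\big)=a\quad(|a|\le a_*),\qquad |\mathsf a_y|+|\mathsf a_r|\le C,$$

where $C$ is independent of $n$ and $a_*$.

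To see this, choose $T\ge1$ bounding $|\partial_x(W,W_x)|$ for $|a|\le a_*$. By (26), the map $(x,a)\mapsto(Tx,W,W_x)$ is a $C^1$ embedding of $[0,1]\times[-a_*,a_*]$ in $\mathbb R^3$. On its image, $a$ is a $C^1$ function with Euclidean Lipschitz constant at most $C$.

Apply Whitney's extension theorem [St, Ch. VI] to this function and its tangential gradient. It gives a $C^1$ extension to $\mathbb R^3$, and increases the Lipschitz constant by at most a universal factor. Undoing the stretching of $x$ proves the claim.

Set

$$g_n(x,y,r)=\Gamma\big(x,y,\mathsf a(x,y,r)\big).$$

This function is bounded and $C^1$. By (27),

$$|\partial_yg_n|\le2\Lambda^2L+o(1),\qquad \sup|\partial_rg_n|=o(1). \tag{28}$$

Our one-dimensional model is

$$v_t+A_n^0v=g_n(x,v,v_x). \tag{29}$$

Up to a rapidly decaying linear factor, it is equation (17) with

$$F_0(u)=J_0\,g_n\big(\cdot,J_0^*u,\partial_xJ_0^*u\big)+D_0u.$$

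By construction,

$$AU_i(a)-F_i(U_i(a))=\theta(a)\psi\qquad(i=0,1,\ |a|\le a_*), \tag{30}$$

with the *same* function $\theta$ for both equations.

### 7.4. A homotopy without bifurcations

For $0\le\tau\le1$ put $U_\tau=(1-\tau)U_0+\tau U_1$. By (24), the map $a\mapsto\ell U_\tau(a)$ is a diffeomorphism of $\mathbb R$ with derivative $1+o(1)$. Define $a_\tau(u)$ by $\ell U_\tau(a_\tau(u))=\ell u$, and set

$$R_{i,\tau}(u)=u+(U_i-U_\tau)\big(a_\tau(u)\big),$$

$$F_\tau(u)=(1-\tau)F_0\big(R_{0,\tau}(u)\big)+\tau F_1\big(R_{1,\tau}(u)\big).$$

At $\tau=0$ and $\tau=1$ this agrees with the earlier definitions.

*The family is admissible.* We have

$$DR_{i,\tau}v-v=(U_i'-U_\tau')\,\frac{\ell v}{\ell U_\tau'}.$$

By (24), this has norm $o(1)\|v\|$ in $H$ and norm at most $C\|v\|$ in $V$. Together with (28), this gives

$$DF_\tau(u)=(1-\tau)J_0c_0J_0^*+\tau J_1c_1J_1^*+E,$$

where $|c_0|,|c_1|\le2\Lambda^2L$ and $\|Ev\|\le\eta_n\|v\|_V$. Here $\eta_n\to0$ is a positive sequence independent of $\tau$ and $u$.

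With this choice of $\eta_n$ we have $\|Ev\|\le\eta_n^{1/2}|v|$. So (B1) and (B2) hold for large $n$. Since $f_n$ and $\Gamma$ are bounded and $\|D_i\|\to0$, we also have

$$\|F_\tau(u)\|\le C_n+\tfrac14\|u\|,$$

where $C_n$ is independent of $\tau$, $a_*$ and $\mathsf a$. Thus $F_\tau$ is a continuous family in an admissible class.

*The equilibria stay hyperbolic.* Every equilibrium of $F_\tau$ satisfies $\|u\|\le2C_n$. We fix $a_*$ so that this bound implies $|a_\tau(u)|<a_*$ for all $\tau$. This choice is possible before $\mathsf a$ is constructed.

Since $R_{i,\tau}(U_\tau(a))=U_i(a)$, equation (30) gives

$$AU_\tau(a)-F_\tau(U_\tau(a))=\theta(a)\psi\qquad(|a|\le a_*).$$

By the uniqueness in Lemma 10, this is a reparametrized piece of the shooting curve of $F_\tau$, and it contains all the equilibria. They are therefore the points $U_\tau(a)$ with $\theta(a)=0$. They are hyperbolic because these zeros are simple.

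By Proposition 9, the attractors of (1) and (29) are orbit equivalent. The equivalence sends the equilibrium $u(\cdot\,;a)$ to $W(\cdot\,;a)$, and the Morse indices are constant along the homotopy.

*The permutation.* Let $a\ne b$ be zeros of $\theta$. Then $[W_x]$ vanishes at both ends, so $|[W](0)|,|[W](1)|\ge C^{-1}$ by (26). By (25), the means of $[u]$ on $\Omega_1$ and $\Omega_m$ are nonzero and have the signs of $[W](0)$ and $[W](1)$, respectively. Thus $\pi$ is well defined and equals the permutation of (29).

*Standard form.* Approximate $g_n$, uniformly together with its first derivatives, by a smooth function. Along the segment joining the two functions, the equilibria lie in a fixed bounded set. They are the zeros of the usual shooting function of an ordinary differential equation. If the approximation is close enough, they stay hyperbolic and keep their orders at both ends, and (28) persists. By Proposition 9 we may therefore assume that $g_n$ is smooth.

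Finally, make the change of variable $d\tilde x=\mathrm{const}\cdot\sqrt{p_n/q_n}\,dx$ onto $[0,1]$ and rescale time. Equation (29) becomes (2), with

$$g=b(\tilde x)v_{\tilde x}-b_0v+(\text{a bounded smooth function}),$$

where $b$ is smooth and $b_0>0$. This nonlinearity is dissipative: $v\,g(\tilde x,v,0)<0$ for large $|v|$, and $g$ grows at most linearly in $v_{\tilde x}$.

This proves (c) for large $n$, contradicts the choice of the counterexamples, and completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 3

Use the setting of Section 7.1. Let $\sigma_n,Z_n$ be the graph map and vector field of $F_1$. Let $\sigma_\infty,Z_\infty$ be those of the limit equation. By Proposition 9, applied with $H_n=\mathsf H$, the field $Z_\infty$ is Morse–Smale.

By (9), $\|\sigma_n(\zeta)\|_V\le C(1+\|\zeta\|)$. Let $\zeta_n\to\zeta$, and let $u_n$ be the solution through $\sigma_n(\zeta_n)$. As in Lemma 6, along a subsequence $u_n(t)\to u(t)$ for every $t$, with $u(t)\in H^1(0,1)$.

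By (22), $F_1(u_n(t))\to f(u(t))$. We pass to the limit in the fixed point equation, one coefficient at a time. This shows that $u$ is the solution through $\sigma_\infty(\zeta)$.

Also by (22), $DF_1(u_n(t))w_n\to f'(u(t))w$ whenever $w_n\to w\in C[0,1]$. So Lemma 6 applies with $c=f'(u)$, and the slow solutions of the linearized equations converge. Evaluating at $t=0$, we obtain

$$\sigma_n(\zeta_n)\to\sigma_\infty(\zeta),\qquad Z_n(\zeta_n)\to Z_\infty(\zeta),\qquad DZ_n(\zeta_n)\to DZ_\infty(\zeta).$$

Thus $Z_n\to Z_\infty$ in $C^1_{\rm loc}$. All these fields point inward outside a common ball. Structural stability, as in Proposition 9, gives orbit equivalences $k_n$ from the attractor of $Z_\infty$ to that of $Z_n$, converging uniformly to the identity.

Put $\mathfrak h_n=J_1^*\circ\sigma_n\circ k_n\circ\Pi$. The stated uniform convergence follows from the convergence of $\sigma_n$, from (22), and from the compactness of $\mathcal A_\infty$ in $C[0,1]$. ∎
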